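\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\title{Positivity of the equivariant Euler form at roots of unity}
\author{Claude}
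\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk showed that the equivariant Euler form of a smooth projective variety $X$ with a torus action becomes Hermitian at certain elements of finite order. Assuming that $X$ has a full exceptional collection, he deduced that the specialized classes of any two exceptional objects are orthogonal or proportional. We prove that his form is always totally positive definite, so this conclusion holds without an exceptional collection. If $-K_X$ is nef and big, the torus can be dropped as well. We also show that his condition on the element of the torus is necessary, and that it forces $X$ to be a tower of flat Fano fibrations.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d$, and let $D(X)$ be its bounded derived category of coherent sheaves. We study the $K$-theory classes of {\it exceptional} objects of $D(X)$, that is, objects with $R\Hom(E,E)=\C$. A sequence $(E_1,\ldots,E_n)$ of such objects is an {\it exceptional collection} when $R\Hom(E_i,E_j)=0$ for all $i>j$. It is {\it full} when it generates $D(X)$.

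Suppose that a torus $T$ acts on $X$ with finitely many fixed points. Polishchuk \cite[Theorem 1.1]{P} found a condition on an element $t_0\in T$ of finite order under which the equivariant Euler form becomes Hermitian at $t_0$. If $X$ has a full exceptional collection, this form has an orthonormal basis. Kronecker's theorem then shows that every exceptional object has the class of a basis vector, up to a root of unity. For projective spaces, this specialization was related to the quantum differential equation by Cotti and Varchenko \cite[Section 12]{CV}. Eliseev \cite{El} used the resulting congruences to show that certain numerical exceptional bases do not come from objects. Samokhin and van der Kallen \cite{SK} supplied the required collections on all spaces $G/P$.

In the argument of \cite{P}, the exceptional collection is the only source of positivity. We show that positivity has a geometric source, namely equivariant rational curves on $X$. This removes the exceptional collection from the hypotheses, and for weak Fano varieties it also removes the torus.

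Fix $N\ge2$, and set $\zeta=e^{2\pi i/N}$ and $\La=\Z[\zeta]$. Let $g$ be an automorphism of $X$ with $g^N=1$. We view it as an action of $\mu_N$ in which $\zeta$ acts by $g$. Polishchuk's condition makes sense in this generality:

\medskip\noindent
$(\star)$ {\it the set $X^g$ is finite, and $\det(g,T_pX)=(-1)^d$ for all $p\in X^g$.}
\medskip

\noindent
Assume that $X^g$ is finite. A $\mu_N$-equivariant object $E$ has a class
$$v(E)=(\Tr(g,E|_p))_{p\in X^g}\in\La^{X^g}.$$
Let $K_g$ be the $\La$-span of these classes, and put
$$H(v,w)=\sum_{p\in X^g}c_p\,\overline{v}_pw_p,\qquad c_p=\det(1-g^{-1},T_pX)^{-1}.$$
By the Lefschetz formula, $H(v(E),v(F))=\Tr(g,R\Hom(E,F))$. In particular, $H$ takes values in $\La$ on $K_g$. We call $v\in K_g$ a {\it unit vector} if $H(v,v)=1$. Our main result is the following.

\begin{thm}\label{main}
Assume that $(X,g)$ satisfies $(\star)$ and one of the following conditions:

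\smallskip
{\rm(a)} $-K_X$ is nef and big;

{\rm(b)} $g$ is induced by an element $t_0$, with $t_0^N=1$, of a torus $T$ acting on $X$.

\smallskip\noindent Then the following hold.

\smallskip\noindent
{\rm(i)} All the numbers $c_p$ are totally positive. Thus $H$ is Hermitian, and $H$ and all its Galois conjugates are positive definite.

\smallskip\noindent
{\rm(ii)} Let $E$ and $F$ be exceptional objects of $D(X)$ with $\mu_N$-equivariant structures. Then $v(E)$ and $v(F)$ are unit vectors, and either they are orthogonal or $v(F)=\pm\zeta^kv(E)$ for some $k$. They are orthogonal if $(E,F)$ is an exceptional pair.

\smallskip\noindent
{\rm(iii)} There is an orthonormal system $v_1,\ldots,v_s$ in $K_g$, with $s\le|X^g|$, such that the unit vectors are exactly the $\pm\zeta^kv_i$. If $D(X)$ has an exceptional collection of $|X^g|$ equivariant objects, full or not, then their classes form such a system and are a basis of $K_g$.

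\smallskip\noindent
{\rm(iv)} In {\rm(ii)}, suppose that the action and both equivariant structures extend to an algebraic group in which the generator of $\mu_N$ is conjugate to its inverse. Then $v(E)$ and $v(F)$ are orthogonal or $v(F)=\pm v(E)$.
\end{thm}

\begin{rems}
1. Case (b) is the setting of \cite[Theorem 1.1]{P}. There $(\star)$ is imposed only at the points of $X^T$, but every component of $X^{t_0}$ contains such a point, so $X^{t_0}=X^T$. The $R(T)$-module $K_0^T(X)$ is free, by the Bia\l ynicki-Birula decomposition \cite{BB}. Hence Polishchuk's module $K_{t_0}=K_0^T(X)\otimes_{R(T)}\La$ embeds into $K_g$, by \cite[Lemma 2.4]{P}. A full exceptional collection has length $|X^T|$, so his theorem is contained in ours. In this case every exceptional object admits a $T$-equivariant structure \cite[Lemma 2.2]{P}.

2. Case (a) includes varieties with a finite automorphism group and no full exceptional collection. For these the unit vectors need not span $K_g$. Also, $(\star)$ by itself does not imply (i). Examples of both phenomena are given in Section \ref{appl}.

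3. In both cases $X$ is rationally connected. We expect the theorem to hold for every rationally connected $X$ satisfying $(\star)$, but we have not proved this.
\end{rems}

For $N$ a prime power we obtain a version of \cite[Corollary 1.2]{P} that does not refer to a collection.

\begin{cor}\label{congr}
In the situation of Theorem \ref{main}{\rm(ii)}, let $N$ be a power of a prime $\ell$. Then
$$\chi(E,F)\equiv\chi(F,E)\equiv\epsilon\pmod\ell\quad\text{for some }\epsilon\in\{0,1,-1\}.$$
If $\epsilon\ne0$, then $\rk F\equiv\epsilon\rk E\pmod\ell$, and in case {\rm(b)} we have $[F]=\epsilon[E]$ in $K_0(X)\otimes\Z/\ell\Z$.
\end{cor}

Case (b) rests on a structure theorem, which also shows that $(\star)$ is necessary for the form to be Hermitian. By a {\it Fano contraction} we mean a morphism $f:X\to Y$ onto a normal projective variety such that $f_*\OO_X=\OO_Y$ and $-K_X$ is $f$-ample. A priori $f$ may be birational.

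\begin{thm}\label{tower}
Let a torus $T$ act on a smooth projective rationally connected variety $X$, and let $g\in T$ have finite order. The form $\Tr(g,R\Hom(\cdot,\cdot))$ on $K_0^T(X)$ is Hermitian if and only if $(\star)$ holds. In this case every Fano contraction $f:X\to Y$ is flat, $Y$ is smooth, and $(Y,g)$ satisfies $(\star)$. Consequently, there is a tower
$$X=X_0\to X_1\to\cdots\to X_r=\Spec\C$$
of flat Fano contractions between smooth projective varieties.
\end{thm}

The argument of the complex number $c_p$ is determined by the age of $g$ at $p$. In Section \ref{curves} we compare the ages at two fixed points by estimating, from below and from above, the dimension of the space of equivariant rational curves joining them. This is a variant of Mori's bend-and-break \cite{Mo}. In case (a), a theorem of Tian and Zong \cite{TZ} provides the curves. In case (b), the comparison works within a fiber of a Fano contraction, and Theorem \ref{tower}, proved in Section \ref{contr}, allows an induction on the dimension. Section \ref{appl} contains examples, and a congruence for ranks in a situation where $(\star)$ fails.

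\medskip\noindent
{\it Notations and conventions}. We write $L=\om_X^{-1}$ and $\tau(\mathcal G)=\Tr(g,R\Gamma(X,\mathcal G))$. Traces on complexes are alternating sums, and $E|_p$ is the derived fiber. We use freely the vanishing, base point free and contraction theorems \cite{KM}, equivariant resolution of singularities, and Borel's fixed point theorem.

\section{Equivariant rational curves and the Lefschetz formula}\label{curves}

In this section $X^g$ is finite. The holomorphic Lefschetz formula \cite{AB} reads
\begin{equation}\label{lef}
\tau(\mathcal G)=\sum_{p\in X^g}c_p\,v(\mathcal G)_p.
\end{equation}
Write the eigenvalues of $g$ on $T_pX$ as $\zeta^{a_1},\ldots,\zeta^{a_d}$ with $0<a_j<N$, and set $\age(p)=\sum_ja_j/N$. The identity $1-e^{-2\pi i\theta}=2\sin(\pi\theta)e^{-\pi i(\theta-1/2)}$ gives
\begin{equation}\label{phase}
c_p=|c_p|\,e^{\pi i(\age(p)-d/2)}.
\end{equation}
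Since $\det(g,T_pX)=e^{2\pi i\age(p)}$, condition $(\star)$ says that all $c_p$ are real.

Let $\mu_N$ act on $\P^1$ by $z\mapsto\zeta z$. For a projective $\mu_N$-scheme $Z$, denote by $\Mor^g(\P^1,Z)$ the scheme of equivariant morphisms $\P^1\to Z$. Such a morphism sends $0$ and $\infty$ to $Z^g$. Our lower bound is the usual Riemann--Roch count for orbifold curves (cf.\ \cite{CR}).

\begin{lem}\label{lower}
Let $u:\P^1\to X$ be equivariant, with $u(0)=p$ and $u(\infty)=q$. Then
$$\dim_{[u]}\Mor^g(\P^1,X)\ge\frac{\deg u^*L}{N}-\age(p)+\age(q).$$
\end{lem}

\begin{proof}
The tangent space at $[u]$ is $H^0(u^*T_X)^{\mu_N}$, and the obstructions lie in $H^1(u^*T_X)^{\mu_N}$. So the dimension is at least $\chi(\mathcal E)$, where $\mathcal E$ is the rank $d$ bundle on $\P^1/\mu_N\simeq\P^1$ formed by the invariant sections of $u^*T_X$.

Let $\zeta^{a_j}$ and $\zeta^{b_j}$ be the eigenvalues at $p$ and $q$, with $0<a_j,b_j<N$. Choose corresponding frames of eigenvectors $(e_j)$ near $0$ and $(e'_j)$ near $\infty$. Then $\mathcal E$ is generated by the $z^{a_j}e_j$ near $0$ and by the $z^{b_j-N}e'_j$ near $\infty$. Hence
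$$N\deg\mathcal E=\deg u^*L-\sum_j a_j-\sum_j(N-b_j),$$
and $\chi(\mathcal E)=\deg\mathcal E+d$ is the stated number.
\end{proof}

For the upper bound we allow the maps to acquire base points, as in the theory of quasi-maps. No smoothness is needed here.

\begin{lem}\label{upper}
Let $Z$ be a reduced connected projective $\mu_N$-scheme with $Z^g$ finite. Let $P$ be an ample equivariant line bundle on $Z$ such that $g$ acts trivially on $P|_p$ for all $p\in Z^g$. Then the part of $\Mor^g(\P^1,Z)$ where $\deg u^*P=b$ has dimension at most $b/N$.
\end{lem}

\begin{proof}
Set $R=\bigoplus_{k\ge0}H^0(Z,P^k)$. The total space of $P^{-1}$ maps properly onto the cone $\Spec R$. This map contracts the zero section to the vertex and is an isomorphism elsewhere.

Let $M$ parametrize the equivariant morphisms $\psi:\A^1\to\Spec R$ such that $\deg\psi^*r\le kb$ for all $k$ and all $r\in R_k$. Since $R$ is finitely generated, $M$ is an affine scheme of finite type. The grading of $R$ defines a $\G_m$-action that contracts $M$ to the constant map $\psi_0$ to the vertex. So every irreducible component of $M$ contains $\psi_0$.

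Choose $a>0$ and $s\in R_a$ with no zeros on $Z^g$. Any $\psi\ne\psi_0$ in $M$ lifts uniquely to the total space of $P^{-1}$. Thus it is given by an equivariant map $u:\A^1\to Z$ and a nonzero invariant section $\sigma$ of $u^*P^{-1}$. As $g$ acts trivially on the fiber over $u(0)\in Z^g$, the order of $\sigma$ at $0$ is $Nj$ for some integer $j\ge0$. The polynomial $\psi^*s=\langle u^*s,\sigma^a\rangle$ then has order exactly $aNj$ at $0$. Its degree is at most $ab$, so $j\le b/N$. Therefore the coefficients of $z^{aNj}$ in $\psi^*s$, for $0\le j\le b/N$, are functions on $M$ whose only common zero is $\psi_0$. By Krull's theorem,
$$\dim M\le b/N+1.$$

Now let $u:\P^1\to Z$ be equivariant of degree $b$. A nowhere vanishing section $\sigma$ of $u^*P^{-1}$ over $\A^1$ is unique up to a scalar. So $g$ multiplies it by a constant, and evaluating at $0$ shows that this constant is $1$. Since $\sigma$ has a pole of order $b$ at $\infty$, the pair $(u,\sigma)$ defines a point of $M$. These pairs form a $\G_m$-torsor over the space of maps $u$, and this torsor maps injectively to $M$. The bound follows.
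\end{proof}

Under $(\star)$ we can twist $L$ by a character of $\mu_N$ so that $g$ acts trivially on its fibers over $X^g$. We use this twist whenever we apply Lemma \ref{upper}.

\begin{prop}\label{weak}
Assume that $(\star)$ holds and that $-K_X$ is nef and big. Then all fixed points have the same age, and $c_p>0$ for all $p\in X^g$.
\end{prop}

\begin{proof}
By the base point free theorem, there is an equivariant birational morphism $\pi:X\to Z$ onto a normal variety such that $L=\pi^*P$, with $P$ ample and equivariant.

We first check that $Z^g=\pi(X^g)$. Take $y\in Z^g$. Let $c$ be the log canonical threshold of the ideal $\mathfrak a=\mathfrak m_y\OO_X$, and let $W$ be the subscheme defined by the multiplier ideal $\mathcal J=\mathcal J(\mathfrak a^c)$. It is nonempty, reduced, $g$-stable, and contained in $\pi^{-1}(y)$. Since $K_X$ is $\pi$-trivial, relative Kawamata--Viehweg and Nadel vanishing give $R^i\pi_*\OO_X=R^i\pi_*\mathcal J=0$ for $i>0$. Hence $H^i(W,\OO_W)=0$ for $i>0$, and $H^0(W,\OO_W)$ is a quotient of $\OO_{Z,y}/\mathfrak m_y$. Thus $\tau(\OO_W)=1$, and by \eqref{lef}, $W$ meets $X^g$. It follows that $(Z,P)$ satisfies the assumptions of Lemma \ref{upper}.

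Next we construct curves. The variety $X$ is rationally connected \cite{Zh}. Tian and Zong \cite{TZ} proved that weak approximation holds for every smooth projective rationally connected variety over the function field of a complex curve that becomes constant over a finite extension. Apply this to the generic fiber of $(X\times\P^1)/\mu_N\to\P^1/\mu_N$. Its rational points are the equivariant maps $\P^1\to X$. Its points over the completions at $0$ and $\infty$ are the equivariant formal arcs in $X$, and its points over the completion at $1$ are all formal arcs. Let $p,q\in X^g$, and let $x$ be a point outside the exceptional locus of $\pi$. Approximating the constant arcs at these points, we get an equivariant map $u$ with
$$u(0)=p,\qquad u(\infty)=q,\qquad u(1)=x.$$

Composition with $\pi$ is injective on a neighborhood of $[u]$ in $\Mor^g(\P^1,X)$. Comparing Lemmas \ref{lower} and \ref{upper}, we obtain $\age(q)\le\age(p)$. Since $p$ and $q$ were arbitrary, all ages are equal. By \eqref{phase}, all $c_p$ have the same argument. Their sum is $\tau(\OO_X)=1$, so they are positive.
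\end{proof}

For an element of a torus, orbit closures provide the curves.

\begin{lem}\label{fiber}
Assume that $(\star)$ and condition {\rm(b)} of Theorem \ref{main} hold. Let $f:X\to Y$ be a $T$-equivariant Fano contraction. Then any two points of $X^g$ in the same fiber of $f$ have the same age.
\end{lem}

\begin{proof}
The connected group $T$ preserves the finite set $X^g$, so $X^g=X^T$. Choose $\lambda:\G_m\to T$ with $\lambda(\zeta)=t_0$. Its fixed locus is again $X^g$. Let $Z$ be a fiber of $f$ that meets $X^g$, with its reduced structure.

Let $u:\P^1\to Z$ be equivariant. Its equivariant deformations in $X$ are contracted by $f$ and have the same value at $0$, so they stay in $Z$. Lemma \ref{lower}, and Lemma \ref{upper} for $P=L|_Z$, give $\age(u(\infty))\le\age(u(0))$. For $x\in Z$, apply this to the two maps $z\mapsto\lambda(z)x$ and $z\mapsto\lambda(z^{1-N})x$. We find that the two ends of any $\lambda$-orbit in $Z$ have the same age.

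Let $V$ be an irreducible component of $Z$ of positive dimension. The general orbits in $V$ have a common limit $p$ as $z\to0$. Every point of $V$ lies on a limit of closures of general orbits. Such a limit is a connected finite union of orbit closures, and it contains $p$. So the age is constant on $V^g$. Finally, $Z$ is connected, and two components that meet have a common fixed point.
\end{proof}

\section{Fano contractions and the proofs of Theorems \ref{main} and \ref{tower}}\label{contr}

Let a torus $T$ act on $X$, and let $g\in T$ have finite order. We no longer assume that $X^g$ is finite. By Serre duality, the form $\Tr(g,R\Hom(\cdot,\cdot))$ on $K_0^T(X)$ is Hermitian if and only if
\begin{equation}\label{herm}
\tau(\mathcal G\otimes\om_X)=(-1)^d\tau(\mathcal G)\quad\text{for all }T\text{-equivariant objects }\mathcal G.
\end{equation}
{\it We assume \eqref{herm} up to and including Proposition \ref{flat}.}

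We use two results of Koll\'ar \cite[Theorems 2.1 and 7.1]{Ko} on a surjective morphism $\phi:W\to B$ of projective varieties with $W$ smooth. First, $R^i\phi_*\om_W=0$ for $i>\dim W-\dim B$. Second, if $B$ is smooth and the general fiber $\Phi$ satisfies $R\Gamma(\Phi,\OO_\Phi)=\C$, then $R\phi_*\OO_W=\OO_B$.

\begin{lem}\label{section}
Let $\pi:W\to X$ and $\phi:W\to B$ be $T$-equivariant morphisms of smooth projective varieties, with $\phi$ surjective and $\pi^*L$ nef and big. Assume that the general fiber $\Phi$ of $\phi$ satisfies $R\Gamma(\Phi,\OO_\Phi)=\C$. Then $H^0(\Phi,\om_\Phi\otimes\pi^*L)\ne0$.
\end{lem}

\begin{proof}
Suppose not. Then the torsion-free sheaf $\phi_*(\om_W\otimes\pi^*L)$ is zero. The higher direct images vanish by the Kawamata--Viehweg theorem. By duality, $R\phi_*\pi^*\om_X=0$. On the other hand, $R\phi_*\OO_W=\OO_B$.

Take $b\in B^T$, and let $\mathcal G$ be the derived push-forward to $X$ of the derived pull-back to $W$ of $\OO_b$. By the projection formula, $R\Gamma(X,\mathcal G)=\C$ and $R\Gamma(X,\mathcal G\otimes\om_X)=0$. This contradicts \eqref{herm}.
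\end{proof}

\begin{lem}\label{effective}
Let $V\subset X$ be a $T$-stable irreducible closed subvariety on which $L$ is ample, and let $\pi:\wt V\to V$ be an equivariant resolution. Then $K_{\wt V}+\pi^*L$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.
\end{lem}

\begin{proof}
Choose an effective $\Delta\sim_\Q\pi^*L$ with $(\wt V,\Delta)$ klt. It is big. By \cite[Theorem D and Corollary 1.3.3]{BCHM}, either $K_{\wt V}+\Delta$ is $\Q$-linearly equivalent to an effective divisor, or some $(K_{\wt V}+\Delta)$-minimal model program ends with a Mori fiber space $(V',\Delta')\to B'$. Suppose the latter. Since $T$ is connected, all steps of the program are $T$-equivariant.

Choose an equivariant resolution $B\to B'$, and a common equivariant resolution $W$ of $\wt V$ and $V'$ that maps to $B$. The general fiber $\Phi$ of $W\to B$ is a resolution of the general fiber $\Phi'$ of $V'\to B'$. The latter is klt log Fano, so $R\Gamma(\Phi,\OO_\Phi)=\C$.

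Away from a subset of codimension at least two, $V'$ is identified with open subsets of both $\wt V$ and $W$. General complete intersection curves in $\Phi'$ avoid this subset, and $K_{V'}+\Delta'$ is negative on them. So $\om_\Phi\otimes L$ has negative degree on a covering family of curves in $\Phi$, and it has no sections. This contradicts Lemma \ref{section}.
\end{proof}

Now let $f:X\to Y$ be a Fano contraction, and write $X_y=f^{-1}(y)$. The action of $T$ descends to $Y$ by Blanchard's lemma, and $Rf_*\OO_X=\OO_Y$ by relative Kodaira vanishing. The first half of the next proof adapts an argument of Kawamata \cite{Ka}.

\begin{lem}\label{component}
Let $y\in Y^T$, and let $V$ be an irreducible component of $X_y$ with $\dim V=\dim X_y=k\ge1$. Then $H^0(V,\om_V\otimes L)\ne0$, where $\om_V$ is the dualizing sheaf of the variety $V$.
\end{lem}

\begin{proof}
Let $\pi:\wt V\to V$ be an equivariant resolution, set $D=K_{\wt V}+\pi^*L$, and let $A$ be very ample on $X$. We claim that
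\begin{equation}\label{ineq}
D\cdot(\pi^*A)^{k-1}\le0.
\end{equation}
Let $X_0$ be the intersection of $k-1$ general members of $|A|$, and let $h=f|_{X_0}$. By Bertini's theorem, $X_0$ is smooth and $h^{-1}(y)$ has dimension one. Moreover, $\wt C=\pi^{-1}(X_0)$ is a smooth irreducible curve, which is the normalization of a component of $h^{-1}(y)$. By adjunction,
$$\om_{\wt C}\simeq\pi^*\om_{X_0}\otimes\OO(D)|_{\wt C}.$$

Suppose that \eqref{ineq} fails, so that $\OO(D)|_{\wt C}$ has positive degree. The Picard group of a projective scheme of dimension one surjects onto that of its normalization. Hence $\OO(D)|_{\wt C}$ is the pull-back of an ample line bundle $P$ on $h^{-1}(y)$. By \cite[21.9.12]{EGA}, a line bundle on a fiber of dimension one of a proper morphism extends over an \'etale neighborhood of the point of the base. Over a small such neighborhood of $y$, the extension $P$ is $h$-ample and all fibers of $h$ have dimension at most one.

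Relative Kodaira vanishing gives $R^1h_*(\om_{X_0}\otimes P)=0$. However, $R^1h_*$ is right exact, and the cokernel of $\OO_{X_0}\to\pi_*\OO_{\wt C}$ has finite support. So $R^1h_*(\om_{X_0}\otimes P)$ surjects onto $H^1(\wt C,\om_{\wt C})\ne0$. This contradiction proves \eqref{ineq}.

By Lemma \ref{effective}, $D\sim_\Q D'$ with $D'\ge0$. By \eqref{ineq}, $D'$ is exceptional over the normalization $V^\nu$ of $V$. Hence $K_{V^\nu}\sim_\Q-L|_{V^\nu}$, and $D'$ is the discrepancy divisor of $\wt V\to V^\nu$. Thus $V^\nu$ is a Fano variety with canonical singularities, and so $R\Gamma(\wt V,\OO)=\C$. Lemma \ref{section}, with $B$ a point, gives $H^0(\wt V,\om_{\wt V}\otimes\pi^*L)\ne0$. It remains to use the inclusion $\pi_*\om_{\wt V}\subset\om_V$.
\end{proof}

\begin{prop}\label{flat}
Under assumption \eqref{herm}, every Fano contraction $f:X\to Y$ is flat, and $Y$ is smooth.
\end{prop}

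\begin{proof}
Set $m=\dim Y$ and $e=d-m$.

\smallskip\noindent
{\it Step 1: $f$ is equidimensional.}
Let $k$ be the largest dimension of a fiber. If $k=0$, then $f$ is an isomorphism, so assume $k\ge1$. The locus in $Y$ where the dimension $k$ is attained is closed and $T$-stable, so it contains a point $y\in Y^T$. For $V$ as in Lemma \ref{component}, duality gives $H^k(V,\om_X|_V)\ne0$. This group is a quotient of $R^kf_*\om_X$, since $R^kf_*$ is right exact. By Koll\'ar's theorem, $k\le e$. Thus all fibers have pure dimension $e$.

The singular locus of $Y$ is closed and $T$-stable, and an equidimensional morphism of smooth varieties is flat. So it suffices to show that $Y$ is smooth at each $y\in Y^T$. We may assume $m\ge1$.

\smallskip\noindent
{\it Step 2: $(Y,y)$ is a quotient singularity.}
Let $V$ be a component of $X_y$. Since $X_y$ has pure codimension $m$, the local cohomology sheaves $\mathcal H^j_{X_y}(\OO_X)$ vanish for $j<m$. Hence $\om_V\otimes L=\mathcal Ext^m(\OO_V,\OO_X)$ is the subsheaf of $\mathcal H^m_{X_y}(\OO_X)$ annihilated by the ideal $I_V$. As $Rf_*\OO_X=\OO_Y$, pull-back gives an isomorphism
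$$f^*:H^m_y(Y,\OO_Y)\xrightarrow{\ \sim\ }H^m_{X_y}(X,\OO_X)=H^0(X,\mathcal H^m_{X_y}(\OO_X)).$$
So Lemma \ref{component} provides a nonzero $\eta\in H^m_y(Y,\OO_Y)$ with $I_V\cdot f^*\eta=0$.

Take a general point $x\in V$ and a smooth analytic germ $(S,x)\subset X$ of dimension $m$, transversal to $V$. The map $\phi=f|_S:(S,x)\to(Y,y)$ is finite and surjective. Since $I_V\OO_S=\mathfrak m_{S,x}$, the class $\phi^*\eta\in H^m_x(\OO_S)$ is annihilated by $\mathfrak m_{S,x}$.

By local duality, there is $\sigma\in\om_{Y,y}$ with $\Res_y(\eta\sigma)\ne0$. The pull-back of $\sigma$ from the smooth locus $Y_{\rm reg}$ extends, by Hartogs' theorem, to an $m$-form $\phi^*\sigma$ on $S$. Residues are compatible with traces, so
$$\Res_x(\phi^*\eta\cdot\phi^*\sigma)=\Res_y(\eta\cdot\Tr_\phi\phi^*\sigma)=\deg\phi\cdot\Res_y(\eta\sigma)\ne0.$$
Therefore $\phi^*\sigma$ does not vanish at $x$. It follows that $\phi$ is unramified over $Y_{\rm reg}$. The Galois closure of $\phi$ is then unramified in codimension one over the smooth germ $S$, so it equals $S$ by purity of the branch locus. Thus a neighborhood $U$ of $y$ has the form $S/\Gamma$, for a finite group $\Gamma$ that fixes $x$ and acts freely over $U_{\rm reg}$.

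\smallskip\noindent
{\it Step 3: $\Gamma$ is trivial.}
Pull back $S\to U$ to an unramified $\Gamma$-covering of $f^{-1}(U_{\rm reg})$. By Step 1, the complement of this set in the manifold $f^{-1}(U)$ has codimension at least two. So the covering extends to an unramified $\Gamma$-covering $X'\to f^{-1}(U)$, and the projection to $S$ extends to a $\Gamma$-equivariant map $f':X'\to S$.

The map $f'$ is a proper equidimensional map of manifolds, hence flat. Its general fiber is a smooth Fano variety. So the projective scheme $X'_x=f'^{-1}(x)$ has $\chi(\OO_{X'_x})=1$. But $\Gamma$ acts freely on $X'_x$, so $|\Gamma|$ divides this Euler characteristic. Hence $\Gamma=1$ and $Y$ is smooth at $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
If $(\star)$ holds, then \eqref{herm} follows from \eqref{lef}. Conversely, assume that the form is Hermitian. For any Fano contraction $f:X\to Y$, Proposition \ref{flat} shows that $f$ is flat and $Y$ is smooth. Also, $Y$ is rationally connected. Since $Rf_*\OO_X=\OO_Y$, the map $f^*$ preserves the equivariant Euler forms, so the form of $Y$ is Hermitian.

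It remains to prove $(\star)$ and to construct the tower. We use induction on $d$, the case $d=0$ being trivial. If $d>0$, then $K_X$ is not nef, so we can take $f$ to be the contraction of a $K_X$-negative extremal ray. As $f$ is flat, $\dim Y<d$. Hence $Y$ has a tower, and $Y^g$ is finite.

Let $Z$ be a connected component of $X^g$. It is smooth, $T$-stable, and contained in a fiber of $f$. So $L|_Z$ is ample, and $g$ acts on it by a root of unity $\delta$. By \eqref{herm},
$$\delta^k\chi(Z,L^k)=\tau(\OO_Z\otimes L^k)=(-1)^{dk}\chi(Z,\OO_Z)\quad\text{for all }k.$$
The Hilbert polynomial of $Z$ is therefore bounded, so $Z$ is a point. The same identity then gives $\delta=(-1)^d$, which is $(\star)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We first show that $c_p>0$. In case (a) this is Proposition \ref{weak}. In case (b) we use induction on $d$, the case $d=0$ being trivial. The set $X^T$ is finite, so $X$ is rational \cite{BB}. Theorem \ref{tower} gives a flat Fano contraction $f:X\to Y$ onto a smooth variety of smaller dimension that satisfies $(\star)$.

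Let $y\in Y^g$. The object $f^*\OO_y$ has $\tau(f^*\OO_y)=1$. By the Koszul resolution, $v(f^*\OO_y)_p$ equals $c_y^{-1}$ if $f(p)=y$, and it is zero otherwise. So \eqref{lef} gives
$$\sum_{p\in X^g,\ f(p)=y}c_p=c_y.$$
The right side is positive by induction. By Lemma \ref{fiber} and \eqref{phase}, the terms on the left all have the same argument. Hence they are positive.

The Galois conjugates of $c_p$ are the corresponding numbers for the automorphisms $g^a$, with $a$ prime to $N$. These automorphisms satisfy the same assumptions as $g$. So $c_p$ is totally positive.

(ii), (iii) We use Kronecker's theorem as in \cite[Proposition 2.6]{P}. Let $v,w$ be unit vectors, and set $z=H(v,w)\in\La$. Galois automorphisms commute with complex conjugation. So by (i) and the Cauchy--Schwarz inequality, all conjugates of $z$ have absolute value at most $1$. If $z\ne0$, then $z$ is a root of unity, that is, $z=\pm\zeta^k$. In that case the Cauchy--Schwarz inequality is an equality, so $w=zv$.

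Thus any maximal orthonormal system has the property stated in (iii). If an orthonormal system has $|X^g|$ elements, it is a basis of $\Q(\zeta)^{X^g}$. It is then a basis of $K_g$, because $v=\sum_iH(v_i,v)v_i$. The remaining assertions follow from the formula $H(v(E),v(F))=\Tr(g,R\Hom(E,F))$.

(iv) Here $z=\Tr(g,R\Hom(E,F))$ equals $\Tr(g^{-1},R\Hom(E,F))=\overline z$. So $z$ is $0$ or $\pm1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{congr}]
As in \cite{P}, let $\rho:\La\to\Z/\ell\Z$ be the ring homomorphism with $\rho(\zeta)=1$. It sends the trace of $g$ on a virtual representation to its dimension. The number $z=H(v(E),v(F))$ is $0$ or $\pm\zeta^k$. Hence $\chi(E,F)\equiv\rho(z)=\rho(\overline z)\equiv\chi(F,E)$, and $\epsilon=\rho(z)$ is $0$ or $\pm1$.

If $\epsilon\ne0$, then $v(F)=zv(E)$. Applying $\rho$ to any coordinate gives the congruence for the ranks. In case (b), choose $T$-equivariant structures on $E$ and $F$. Then the same equality holds in $K_{t_0}\subset K_g$, and we apply the map $K_{t_0}\to K_0(X)\otimes\Z/\ell\Z$ induced by $\rho$.
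\end{proof}

\section{Examples and applications}\label{appl}

{\it Varieties without a torus action}

\medskip

Let $r\ge2$, and let $X\subset\P^{r(c+1)-1}$ be the intersection of $c\ge1$ general diagonal hypersurfaces of degree $r$. Let $g$ be a diagonal matrix in which every $r$th root of unity occurs $c+1$ times. Each of the $r$ fixed subspaces $\P^c$ meets $X$ in $r^c$ points. At each of these points, the tangent eigenvalues are the nontrivial $r$th roots of unity, each with multiplicity $c+1$. So $X$ is a Fano variety satisfying $(\star)$.

Take $r=c=2$, so that $X$ is an intersection of two quadrics in $\P^5$. Its automorphism group is finite. It has no full exceptional collection, since $h^{1,2}(X)=2$. Here $K_g\subset\Z^8$ and $H(v,v)=\frac18\sum v_p^2$. The skyscraper sheaves at the fixed points show that $K_g$ has rank $8$.

For an equivariant object $E$ we have $v(E)_p=\rk E-2m_p$, where $(-1)^{m_p}$ is the eigenvalue of $g$ on $\det E|_p$. Since $\Pic X$ is generated by $\OO(1)$, the residue of $v(E)_p$ modulo $4$ is constant on each of the two quadruples of fixed points. Hence a nonzero vector with even coordinates has $\sum v_p^2\ge16$. The only unit vectors are therefore $\pm v(\OO)$ and $\pm v(\OO(1))$. So $s=2$ in Theorem \ref{main}(iii), and the orthonormal system is not a basis.

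For an example in which positivity fails, let $X$ be the cube of the elliptic curve $\C/\Z[e^{\pi i/3}]$, and let $g$ be multiplication by $e^{\pi i/3}$. The only fixed point is $0$, and $(\star)$ holds, but $c_0=-1$.

\bigskip

{\it Homogeneous spaces of types $E_7$ and $E_8$}

\medskip

The existence of $t_0$ satisfying $(\star)$ on $G/P_i$ was left open in \cite[Proposition 3.6]{P} for $E_7$ with $i=2,5,6$ and for $E_8$ with $i=1,\ldots,5$. By \cite[Proposition 3.4]{P}, the image of such a $t_0$ in the adjoint group would be regular, and its order would divide the Fano index of $G/P_i$. A regular element has order at least the Coxeter number \cite{Kos}, which is $18$ for $E_7$ and $30$ for $E_8$. The indices in question are $14,10,13$ and $23,17,13,9,11$, respectively. So no such $t_0$ exists. By Theorem \ref{tower}, the Euler forms of these spaces are not Hermitian at any element of finite order of the maximal torus.

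\bigskip

{\it Point-hyperplane flags}

\medskip

Formula \eqref{phase} also gives information when $(\star)$ fails. Suppose that $X^g$ is finite, and that $|\age(p)-d/2|<1/2$ for every fixed point and every $g^a$ with $a$ prime to $N$. Then all conjugates of the $c_p$ have positive real part. So the equation $H(v,v)=1$ bounds all conjugates of the coordinates of $v$, and it has finitely many solutions in $K_g$.

An example is the incidence divisor $X=Fl(1,n-1;n)\subset\P^{n-1}\times\check\P^{n-1}$, with $N=n\ge3$ and $g=\operatorname{diag}(1,\zeta,\ldots,\zeta^{n-1})$. There $\age(p)-d/2$ takes the values $1/2-j/n$ with $0<j<n$. Root systems of type $A_{n-1}$ now take the place of the orthonormal system.

\begin{prop}
If $n$ is an odd prime, then no exceptional object on $Fl(1,n-1;n)$ has rank divisible by $n$.
\end{prop}

\begin{proof}
The variety $X$ is a $\P^{n-2}$-bundle over $\P^{n-1}$. So the line bundles $L_{m,b}=\OO(m+b,b)$, with $0\le m\le n-1$ and $0\le b\le n-2$, form a basis of $K_0^{\GL_n}(X)$ over $R(\GL_n)$. An exceptional object $E$ has a $\GL_n$-equivariant structure \cite[Lemma 2.2]{P}, and the center acts on it by a single character.

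We now argue as in \cite[Propositions 3.2 and 3.3]{P}. The matrix $g$ is conjugate to each of its Galois conjugates and to $\zeta g$. So its trace on a representation of $\GL_n$ is an integer, and this trace vanishes if the center acts with a weight not divisible by $n$. The central weight of $L_{m,b}$ is $-m$. Hence $v(E)=\sum_ba_bv(L_{m,b})$ for a single $m$, with $a_b\in\Z$.

For $-(n-2)\le k<0$, the bundle $\OO(k,k)$ has no cohomology. For $0\le k\le n-2$, the equation of $X$ gives $\tau(\OO(k,k))=|h_k|^2-|h_{k-1}|^2$, where $h_k=\Tr(g,S^k\C^n)$. We have $h_0=1$, and $h_k=0$ for $k=-1$ and for $0<k<n$. Therefore
$$1=H(v(E),v(E))=\sum_ba_b^2-\sum_ba_ba_{b+1}.$$
So $(a_b)$ is a root of $A_{n-1}$. Up to sign, it is the characteristic function of an interval of length $j$, with $1\le j\le n-1$. Reducing modulo $1-\zeta$, we get $\rk E\equiv\pm j\not\equiv0\pmod n$.
\end{proof}

\end{document}
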